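\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Df}{\mathsf{D}^{\mathrm{f}}}
\newcommand{\KP}{\mathsf{K}(\mathsf{Pro}\,A)}
\newcommand{\KPc}{\mathsf{K}(\mathsf{Pro}\,A)^{\mathrm{c}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Complexes of projective modules]
{Contracting complexes of projective modules one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a right-coherent ring, the homotopy category of projective
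left-modules is compactly generated, and its compact objects are dual
to the finite derived category of right-modules.  We give a short
proof of this theorem of J\o rgensen and Neeman.  The generators are
obtained from the comparison theorem for projective resolutions and
Zorn's lemma.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Let $A$ be a ring, and let $\KP$ be the homotopy category of complexes
of projective left-modules.  J\o rgensen proved in \cite[thms.\ 2.4
and 3.2]{J} that $\KP$ is compactly generated, and that its
subcategory $\KPc$ of compact objects is dual to $\Df(A^{\op})$, the
derived category of complexes of right-modules with bounded, finitely
presented cohomology.  He assumed that $A$ is coherent on both sides
and that its flat left-modules have finite projective dimension.
Neeman showed in \cite[props.\ 7.12 and 7.14]{N08} that right
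coherence alone is enough.

This paper gives a simpler proof, in Neeman's generality; see theorems
\ref{thm:generators} and \ref{thm:subcategory}.  The generators are
the suspensions of the duals $P^*$ of projective resolutions $P$ of
finitely presented right-modules.  That they are compact and generate
comes down to three facts.
\begin{enumerate}
\item A chain map $P^* \to Q$ in $\KP$ which vanishes in degree zero
  is null-homotopic.
\item If a complex of free modules is right orthogonal to the
  generators, then each of its homogeneous elements is fixed by a
  null-homotopic endomorphism.
\item A complex of free modules with the latter property is
  contractible.
\end{enumerate}
The first two are the comparison theorem for projective resolutions,
read through the duality $(-)^*$.  The third follows by correcting a
homotopy on one basis element at a time.

The proof in \cite{J}, generalized in \cite{HJ}, starts from
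left-modules $M$ and resolves their duals.  It needs a
quasi-isomorphism of $\Hom$ complexes, the equational criterion for
flatness, a bound on projective dimensions, and finally a trick of
Krause to get from the modules $M^*$ to all finitely presented
right-modules.  None of these steps occurs here.  Neeman's route is to
show first that the bounded below complexes of finitely generated
projectives generate $\KP$ over any ring.  Shorter proofs of that fact
were found by Bravo, Gillespie and Hovey \cite[app.\ A]{BGH}, using
transfinite filtrations, and by Fu and Herzog \cite{FH}, using
Bousfield localization and the periodicity theorem of Benson and
Goodearl \cite{BG}.  Such complexes need not be compact, so a further
argument is required to reach them from compact objects.  Fact (2)
makes this unnecessary: to fix one element, only two degrees of a
complex have to be matched by a generator.  Nor do we need the theory
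of flat objects which accompanies the extension to curved DG rings in
\cite{PS}.

Several ingredients are borrowed.  The use of dual resolutions, and
the outline of section \ref{sec:subcategory}, come from \cite{J}.  The
thin subcomplexes of construction \ref{con:basis} are the building
blocks of \cite{N08} and \cite[app.\ A]{BGH}.  Fact (3) is a form of
the Benson--Goodearl theorem; compare \cite[prop.\ 7.6]{CH} and the
result on locally split sequences in \cite[thm.\ 0.1]{BCE}.  We prove
it directly, adapting the device by which Villamayor's flatness
criterion passes from one element to finitely many \cite[thm.\
4.23]{Lam}.  What is offered as new is the route through (1)--(3).

Apart from textbook homological algebra, the proof of the two theorems
quotes a single result.  This is the general description of compact
objects in \cite[thm.\ 2.1]{N96}, which \cite{J} uses for the same
purpose.

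\section{Compact objects}
\label{sec:compact}

\begin{Setup}
\label{set:compact}
Fix a right-coherent ring $A$.  Differentials raise degrees, and
$(-)^*$ stands for $\Hom(-,A)$, applied to complexes of left- or
right-modules.  If $X$ is a complex of finitely generated projective
modules, then so is $X^*$, and we identify $X^{**}$ with $X$.
\end{Setup}

\begin{Construction}
\label{con:P}
By coherence, every finite presentation of a right-module $N$ extends
to a resolution
\[
  P = \cdots \to P^{-2} \to P^{-1} \to P^0 \to 0 \to \cdots
\]
of $N$ by finitely generated projectives.  The dual $P^*$ is an object
of $\KP$ which vanishes in negative degrees.  Let $\cG$ be a set of
representatives for the isomorphism classes of the objects $\Sigma^i
P^*$, for all integers $i$ and all finitely presented $N$.
\end{Construction}

\begin{Construction}
\label{con:basis}
Every $Q$ in $\KP$ becomes a complex of free modules after the
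addition of a contractible complex.  Indeed, Eilenberg's swindle gives
free modules $F^n$ with $Q^n \oplus F^n$ free, and we add the
complexes $F^n \xrightarrow{\;1\;} F^n$ placed in degrees $n$ and
$n+1$.

Let $Q$ be a complex of free modules, with a basis chosen in each
degree.  Call a subcomplex \emph{based} if it is spanned by basis
elements, and \emph{thin} if it is also bounded below and finitely
generated in each degree.

Any family of finite subsets $E^i \subseteq Q^i$, for $i \geq n$, lies
in a thin subcomplex $S$ which vanishes in degrees below $n$.  To
construct $S$, work upwards from degree $n$, and let $S^i$ be spanned
by the finitely many basis elements which occur in $E^i$ or in
$dS^{i-1}$.
\end{Construction}

\begin{Lemma}
\label{lem:zero}
Let $P$ be as in construction \ref{con:P} and let $Q$ be in $\KP$.  A
chain map $f \colon P^* \to Q$ with $f^0 = 0$ is null-homotopic.
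\end{Lemma}

\begin{proof}
By construction \ref{con:basis}, we may assume that $Q$ consists of
free modules, and then $f$ factors as $P^* \xrightarrow{\;g\;} S
\subseteq Q$ with $S$ thin and concentrated in positive degrees.  The
source of $g^* \colon S^* \to P$ is a complex of projectives
concentrated in negative degrees, and in these degrees $P$ is exact.
By the comparison theorem, $g^*$ is null-homotopic.  Hence so are $g =
g^{**}$ and $f$.
\end{proof}

\begin{Proposition}
\label{pro:compact}
The objects of $\cG$ are compact in $\KP$.
\end{Proposition}

\begin{proof}
Let $f \colon P^* \to \coprod_j Q_j$ be a chain map.  As $(P^*)^0$ is
finitely generated, $f^0$ takes values in a finite subcoproduct.  The
component of $f$ in the complementary summand is null-homotopic by
lemma \ref{lem:zero}.  So the canonical injection $\coprod_j
\Hom(P^*,Q_j) \to \Hom(P^*,\coprod_j Q_j)$ of morphism groups in $\KP$
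is surjective.
\end{proof}

\section{Compact generators}
\label{sec:generators}

\begin{Setup}
\label{set:generators}
We keep setup \ref{set:compact}.  For a linear map $h$ of degree $-1$
between complexes, write $\partial h = dh + hd$.  Call a complex $Q$
\emph{locally contractible} if, for every homogeneous $x$ in $Q$,
there is a map $s \colon Q \to Q$ of degree $-1$ with $(\partial s)(x)
= x$.
\end{Setup}

\begin{Lemma}
\label{lem:local}
Let $Q$ be a complex of free modules such that $\Hom(G,Q) = 0$ in
$\KP$ for all $G$ in $\cG$.  Then $Q$ is locally contractible.
\end{Lemma}

\begin{proof}
After suspending, we may assume that the given element $x$ is in
$Q^0$.  Choose a thin subcomplex $S$ which contains $x$ and vanishes
in negative degrees.  Extend $(S^1)^* \to (S^0)^*$ to a resolution $P$
of its cokernel, as in construction \ref{con:P}.  By the comparison
theorem, the identity maps in degrees $0$ and $-1$ extend to a chain
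map $S^* \to P$.  Its dual $P^* \to S$ is the identity in degrees $0$
and $1$.

By hypothesis, the composite $P^* \to S \subseteq Q$ has the form
$\partial h$, so
\[
  x = dh^0(x) + h^1(dx)
\]
with $h^0 \colon S^0 \to Q^{-1}$ and $h^1 \colon S^1 \to Q^0$.  Let
$s$ agree with $h^0$ on $S^0$ and with $h^1$ on $S^1$, and vanish on
all other basis elements of $Q$.
\end{proof}

\begin{Lemma}
\label{lem:global}
A locally contractible complex $Q$ of free modules is contractible.
\end{Lemma}

\begin{proof}
Consider the pairs $(T,h)$, where $T$ is a based subcomplex and $h
\colon T \to Q$ is a map of degree $-1$ such that $\partial h$ is the
inclusion.  Order them by extension.  Unions of chains are upper
bounds, so Zorn's lemma gives a maximal pair $(T,h)$.  Each basis
element of $Q$ lies in a thin subcomplex $S$, so it suffices to extend
$(T,h)$ to $T + S$ for every such $S$; maximality then forces $T = Q$.

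List the basis of $S$ as $b_0, b_1, \ldots$, allowing repetitions.
Extend $h$ to $h_0 \colon Q \to Q$ by zero on the basis elements
outside $T$.  Given $h_i$, put $\varphi_i = 1 - \partial h_i$, choose
$s_i$ such that $\partial s_i$ fixes $\varphi_i(b_i)$, and set
\[
  h_{i+1} = h_i + s_i \varphi_i.
\]
Since $\varphi_i$ is a chain map,
\[
  \varphi_{i+1} = (1 - \partial s_i)\varphi_i.
\]
Thus the subcomplexes $\Ker \varphi_i$ increase, $T$ is contained in
$\Ker \varphi_0$, and $b_i$ lies in $\Ker \varphi_{i+1}$.  Moreover,
$h_j$ agrees with $h_i$ on $\Ker \varphi_i$ for all $j \geq i$.  The
$h_i$ therefore define a map $h'$ on $\bigcup_i \Ker \varphi_i
\supseteq T + S$.  It extends $h$, and $\partial h'$ is the inclusion
because $\partial h_i$ is the identity on $\Ker \varphi_i$.
\end{proof}

\begin{Theorem}
\label{thm:generators}
For any right-coherent ring $A$, the set $\cG$ compactly generates the
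triangulated category $\KP$.
\end{Theorem}

\begin{proof}
Compactness is proposition \ref{pro:compact}.  Suppose $\Hom(G,Q) = 0$
for all $G$ in $\cG$.  By construction \ref{con:basis}, we may assume
that $Q$ consists of free modules, and then $Q \cong 0$ by lemmas
\ref{lem:local} and \ref{lem:global}.
\end{proof}

\begin{Remark}
\label{rmk:finite}
If flat left-modules have finite projective dimension, as in \cite{J},
then even Zorn's lemma can be dropped from the proof of lemma
\ref{lem:global}.  Each cycle $z$ of $Q$ satisfies $z = ds(z)$ for
some $s$.  So $Q$ is exact, and each element of the cycle module $Z^n$
is fixed by a homomorphism $Q^n \to Z^n$.  Villamayor's criterion
\cite[thm.\ 4.23]{Lam} says that a submodule of a free module has this
property precisely when the quotient is flat.  Hence $\coprod_n Z^n$
is flat.  It is its own syzygy and has finite projective dimension, so
it is projective, and $Q$ splits.
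\end{Remark}

\section{The subcategory of compact objects}
\label{sec:subcategory}

\begin{Setup}
\label{set:subcategory}
The ring $A$ is still right-coherent.  Let $\sP$ be the homotopy
category of bounded above complexes of finitely generated projective
right-modules with bounded cohomology.
\end{Setup}

Recall that the canonical functor $\sP \to \Df(A^{\op})$ is an
equivalence.  It is fully faithful because the objects of $\sP$ are
K-projective.  It is essentially surjective because truncation builds
each object of $\Df(A^{\op})$ from finitely presented modules in
finitely many steps.  This also shows that $\sP$ is finitely built
from the resolutions $P$ of construction \ref{con:P}.

We use the following result of Neeman \cite[thm.\ 2.1]{N96}.  If a
triangulated category with coproducts is generated by a set of compact
objects, then its compact objects form the smallest triangulated
subcategory which contains that set and is closed under direct
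summands.

\begin{Theorem}
\label{thm:subcategory}
For any right-coherent ring $A$, the functor $(-)^*$ induces a
triangle equivalence
\[
  \KPc \xrightarrow{\;\simeq\;} \Df(A^{\op})^{\op}.
\]
\end{Theorem}

\begin{proof}
By biduality, $(-)^*$ is a fully faithful triangle functor $\sP^{\op}
\to \KP$, and on its essential image $\sC$ it has the quasi-inverse
$(-)^*$.  We must show $\sC = \KPc$.  The triangulated subcategory
$\sC$ contains $\cG$ and is finitely built from it, so $\sC \subseteq
\KPc$.  By theorem \ref{thm:generators} and Neeman's result, it
remains to see that $\sC$ is closed under direct summands.

Let $X$ be a summand of $Y^*$ with $Y$ in $\sP$, and work in the
homotopy categories of all left- and right-modules.  The biduality map
$X \to X^{**}$ is a summand of the biduality map of $Y^*$, so it is an
isomorphism.  The complex $X^*$ is a summand of $Y$, so it is
K-projective and has bounded, finitely presented cohomology.  It is
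therefore quasi-isomorphic, and hence homotopy equivalent, to some $W$
in $\sP$.  Thus $X \cong X^{**} \cong W^*$ lies in $\sC$.
\end{proof}

\section{Rings with a dualizing complex}
\label{sec:dualizing}

\begin{Setup}
\label{set:dualizing}
Let $A$ be a right-noetherian algebra and $B$ a left-noetherian
algebra over the same field.  Assume that a dualizing complex
${}_B D_A$ exists, in the sense of \cite[def.\ 1.1]{YZ}.
\end{Setup}

The application in \cite[sec.\ 4]{J} follows as it does there, now
with no need for left coherence or for information on flat modules.

\begin{Theorem}
\label{thm:dualizing}
The triangulated categories $\KPc$ and $\Df(B)$ are equivalent.
\end{Theorem}

\begin{proof}
By \cite[prop.\ 1.3]{YZ}, the functor
$\operatorname{RHom}_{A^{\op}}(-,D)$ is a triangle equivalence
$\Df(A^{\op})^{\op} \to \Df(B)$.  As $A$ is right-coherent, we can
compose it with the equivalence of theorem \ref{thm:subcategory}.
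\end{proof}

\end{document}
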